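\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Phase relations and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the primes are Fourier uniform on almost all intervals of length
$X^{4/15+\eps}$, going below the previous exponent $1/3$. The estimate holds for
polynomial phases of any degree, saves any power of $\log X$, and applies
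equally to the M\"obius function.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is the following estimate in short intervals.

\begin{teo}\label{main}
Let $d\ge1$ and $\eps,B>0$, and let $f$ be either $\Lambda-\Lambda^\sharp$ or
$\mu$. If $X^{4/15+\eps}\le H\le X^{1-\eps}$, then
\begin{equation}\label{A}
\int_X^{2X}\sup_{\deg\phi\le d}\Big|\sum_{x<n\le x+H}f(n)e(\phi(n))\Big|\,dx
\lesssim_{d,\eps,B}\frac{HX}{(\log X)^B},
\end{equation}
where the supremum is taken over real polynomials.
\end{teo}

The function $\Lambda^\sharp$ is the model for the von Mangoldt function used in
\cite{MRSTT}, which accounts for the small primes:
$$\Lambda^\sharp(n)=\frac{W}{\varphi(W)}1_{(n,W)=1},\qquad
W=\prod_{p<\exp((\log X)^{1/10})}p.$$
Since the supremum is inside the integral, the circle method can be run within
almost every interval.

\begin{coro}\label{three}
Let $H$ and $B$ be as above. For all $x\in[X,2X]$ outside a set of measure
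$O(X(\log X)^{-B})$, and for every integer $N$,
$$\sum_{\substack{x<n_1,n_2,n_3\le x+H\\ n_1+n_2+n_3=N}}
\big(\Lambda(n_1)\Lambda(n_2)\Lambda(n_3)-\mathfrak S(N)\big)
\lesssim\frac{H^2}{(\log X)^B},$$
where $\mathfrak S(N)=\prod_{p\mid N}(1-(p-1)^{-2})\prod_{p\nmid N}(1+(p-1)^{-3})$.
The same holds for three-term progressions $n_1+n_3=2n_2$, with
$2\prod_{p>2}(1-(p-1)^{-2})$ in place of $\mathfrak S(N)$.
\end{coro}

The averaged Fourier uniformity conjecture predicts that, for $f=\mu$ and $d=1$,
the left side of \eqref{A} is $o(HX)$ whenever $H\to\infty$. This was proved for
$H\ge X^\eps$ in \cite{MRT}. The range was widened in \cite{MRTTZ}, then by Walsh
\cite{W2}, and then by Pilatte \cite{Pi}, who reached
$\exp((\log X)^{2/5+\eps})$; see also \cite{W3} for a result under GRH. These
works compare the frequencies attached to the intervals $I$ and $I/p$, for primes
$p\le H$. They discard the integers with no such prime factor, so they do not
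apply to primes and cannot save a large power of $\log X$.

Bounds of the strength of \eqref{A} hold on every interval when
$H\ge X^{5/8+\eps}$ \cite{Z,MSTT}, and that exponent was recently lowered to
$3/5$ \cite{MPPTW}. For almost all intervals, Matom\"aki, Radziwi\l\l, Shao, Tao
and Ter\"av\"ainen \cite{MRSTT} developed the method of \cite{W1} to prove
\eqref{A} for $H\ge X^{1/3+\eps}$. To our knowledge no shorter range was known for
$\Lambda-\Lambda^\sharp$, even for linear phases and with the bound $o(HX)$.
Their theorem also covers nilsequences. Ours does not, and so it does not
improve their range for Gowers norms beyond $U^2$.

Two obstacles appear at the exponent $1/3$. Phase relations are only available
for sums having a variable smaller than $H$, and a product of three numbers near
$X^{1/3}$ has none once $H<X^{1/3}$. Products of two large numbers, on the other
hand, are treated in \cite{MRSTT} by an estimate for individual intervals, which
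also stops at $1/3$. We remove both obstacles by showing that a long unweighted
variable $a$ may be assumed to have a small prime factor. That is, the weight $1$
may be replaced by $\E_{p\in\cP}\,p1_{p\mid a}$, for a set $\cP$ of primes of size
$X^c$. This replacement is familiar from the inequalities of Tur\'an--Kubilius and
Elliott, where the error is much too large to detect primes. Here the average over
$x$ will allow us to make it with a power saving.

Section \ref{relations} contains the tools for this. The main one removes a
supremum over polynomial phases on an arbitrary set of $X^\eps$ lattice points, at
the price of a correlation of bounded order. The set needs no additive structure,
and the degree has no effect on the final exponent. In Section \ref{setting} we
collect the results that we quote and state the two propositions from which
Theorem \ref{main} will follow.

Section \ref{threads} is the heart of the proof. We move each factorization $n=am$
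along a `thread' $(a+t)(m+u+tw)$, and show by counting that most threads belong
to large groups which stay within distance $H$ of each other as $t$ and $u$ vary.
On such a group the parameter $u$ eliminates the coefficient of $m$, while $t$
randomizes the small prime factors of $a$. For $a$ of size $A$, large groups
exist if $H^2$ exceeds $X/A$ by a small power of $X$, or if $H^5$ exceeds $XA$ by
such a power. The second condition, at $A=X^{1/3}$, is the source of the exponent
$4/15$.

After this every sum has a variable smaller than $H$, and in Section \ref{phases}
we use phase relations to create a global frequency. The estimate proved there is
essentially the abelian type II estimate of \cite{MRSTT}, and the passage to larger
scales is due to Walsh \cite{W1}. We include a proof in the form that we need.
The argument is completed in Section \ref{end}.

\begin{notation}
We write $U\lesssim V$ for $U=O(V)$, and $U\sim V$ if $U\lesssim V\lesssim U$.
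Likewise $U\lessapprox V$ means $|U|\le V(\log X)^{O(1)}$, and $U\approx V$ means
$U\lessapprox V\lessapprox U$. A subset of a range of parameters is \emph{dense}
if it occupies a proportion $\gtrapprox1$ of that range. Implicit constants and
exponents may depend on $d,\eps,B$ and on constants fixed earlier, and need not be
effective. The letter $c$ denotes a positive constant, and $X$ is large. We put
$e(x)=e^{2\pi ix}$ and $[N]=\{1,\dots,N\}$, and $\|x\|$ is the distance from $x$
to $\Z$. As in \cite{MSTT}, $|\sum_{n\in I}g(n)|^*$ is the maximum of
$|\sum_{n\in Q}g(n)|$ over the arithmetic progressions $Q\subseteq I$.
\end{notation}

\section{Relations}\label{relations}

Our first lemma uses conditionally independent trials, a device common in entropy
arguments (see \cite{T}). What matters is that the random tuple it provides
depends on neither $F$ nor $\theta$.

\begin{lema}\label{relation}
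Let $S$ be a finite nonempty set, let $\Phi:S\to\Z^D\cap[-Y,Y]^D$ and let
$k\ge1$. There is a random tuple $(s_1,\dots,s_{2k})\in S^{2k}$ such that
$$\big|\E_{s\in S}F(s)e(\theta\cdot\Phi(s))\big|^{2k}\le\E\prod_{i=1}^{2k}F(s_i)$$
for all $F:S\to\R$ and $\theta\in\R^D$. With probability at least
$$1-\frac{k^2}{|S|}-\frac{k!\,(2kY+1)^D}{|S|^k},$$
some element of $S$ occurs exactly once in this tuple.
\end{lema}

\begin{proof}
Choose $(s_1,\dots,s_k)$ uniformly in $S^k$ and put
$\Sigma=\sum_{i\le k}\Phi(s_i)$. Then choose $(s_{k+1},\dots,s_{2k})$ uniformly
among the $k$-tuples with the same sum. We have
$$\big(\E_{s\in S}F(s)e(\theta\cdot\Phi(s))\big)^k
=\E\Big[e(\theta\cdot\Sigma)\,\E\Big(\prod_{i\le k}F(s_i)\,\Big|\,\Sigma\Big)\Big],$$
and the first claim follows from the Cauchy--Schwarz inequality.

Each half of the tuple is uniform in $S^k$, so the probability that some half has
a repeated entry is at most $k^2/|S|$. If neither does and no element occurs
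exactly once, the second half is a permutation of the first. A value of $\Sigma$
attained by $N$ tuples contributes at most $(N/|S|^k)(k!/N)$ to the probability
of this event, and there are at most $(2kY+1)^D$ such values.
\end{proof}

For the rest of this section, $P$ is an integer with $X^c\le P\le X$ and
$\cP\subseteq(P,2P]$ is a set of $\gtrapprox P$ primes. We define
\begin{equation}\label{gamma}
\gamma(n)=1-\E_{p\in\cP}\,p1_{p\mid n}.
\end{equation}
An integer $1\le n\le X^2$ has $O(1)$ prime factors in $\cP$, so
$\gamma(n)\lessapprox1$ in this range.

\begin{lema}\label{corr}
Fix $r\ge1$ and let $P^{2r+1}\le L\le X$. If $b_1,\dots,b_r\in[1,X^{3/2}]$ are
integers and $b_1\ne b_i$ for all $i>1$, then
$$\E_{t\in[L]}\prod_{i=1}^r\gamma(t+b_i)\lessapprox P^{-1}.$$
\end{lema}

\begin{proof}
The product is the average of $\prod_i(1-p_i1_{p_i\mid t+b_i})$ over
$(p_1,\dots,p_r)\in\cP^r$. Each of these functions of $t$ has size and period at
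most $(2P)^r$. We may therefore average it over a full period, with an error
$O(P^{2r}/L)=O(1/P)$. The resulting mean factors over the distinct primes in the
tuple, and a prime occurring $v$ times gives a factor $O(P^{v-1})$. For a given
pattern of coincidences, with multiplicities $v_1,v_2,\dots$, the proportion of
tuples having that pattern is at most $\prod_j|\cP|^{1-v_j}$. Thus each pattern
contributes $\lessapprox1$, and it remains to gain a factor $1/P$.

Suppose that $p_1$ occurs $v$ times and divides none of the $b_1-b_i$ with $i>1$.
If $v=1$ its factor vanishes. If $v\ge2$ its factor is $O(P^{v-2})$, since $p_1$
cannot divide $t+b_1$ and another $t+b_i$ at once. Only $O(1)$ choices of $p_1$
remain, and restricting to them gains a factor $O(1/|\cP|)$.
\end{proof}

This cancellation survives multiplication by arbitrary functions of a second
variable. The proof is the usual one for generalized von Neumann inequalities.

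\begin{lema}\label{neumann}
Fix $l\ge2$, put $r=l2^l$ and let $P^{2r+1}\le L\le X$. Let $R\ge0$,
$a_1,\dots,a_l\in[1,4X]$ and $w_1,\dots,w_l\in[0,R]$ be integers, with one of the
$a_i$ different from all the others. Then, for any $\beta_i:\Z\to[-1,1]$,
$$\E_{t\in[L]}\,\E_{0\le u\le RL}\prod_{i=1}^l\gamma(a_i+t)\beta_i(u+tw_i)
\lessapprox P^{-1/2^l}.$$
\end{lema}

\begin{proof}
Assume $a_1$ is the distinguished element, and write
$g(t)=\prod_i\gamma(a_i+t)$. For $h\in[P]^l$, shift $(t,u)$ by
$(\sum_jh_j,-\sum_jh_jw_j)$. This changes the average by $\lessapprox P/L$, also
when $R=0$, since then $u$ is not moved. After the shift, the argument of
$\beta_i$ does not depend on $h_i$. We average over $h$, apply the
Cauchy--Schwarz inequality once for each $h_i$, and use H\"older's inequality in
$(t,u)$. The $2^l$-th power of the shifted average is then at most
$$\E_{h^0,h^1\in[P]^l}\,\E_{t\in[L]}\prod_{\omega\in\{0,1\}^l}
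g\big(t+h_1^{\omega_1}+\dots+h_l^{\omega_l}\big).$$
This is an average of correlations of $\gamma$ with the $r$ shifts
$a_i+\sum_jh_j^{\omega_j}$. For all but a proportion $O(1/P)$ of the pairs
$(h^0,h^1)$, the shift $a_1+\sum_jh_j^0$ differs from all the others. The result
follows from Lemma \ref{corr}.
\end{proof}

\section{The setting}\label{setting}

From now on we fix $d$ and $0<\eps<10^{-3}$, and we set
$$H=\lfloor X^{4/15+2\eps}\rfloor,\qquad H_0=X^{4/15+\eps}.$$
Let $\cI$ be the family of intervals $(kH,(k+1)H]$, with $k\in\Z$, that are
contained in $[X,2X]$. We work with the seminorm
$$\cN(f)=\frac1X\sum_{I\in\cI}\sup_{\deg\phi\le d}
\Big|\sum_{n\in I}f(n)e(\phi(n))\Big|^*,$$
which is at most $X^{-1}\sum_{X<n\le2X}|f(n)|$.

\begin{teo}\label{discrete}
If $f$ is $\Lambda-\Lambda^\sharp$ or $\mu$, then $\cN(f)\lesssim(\log X)^{-B}$
for every $B>0$.
\end{teo}

This implies Theorem \ref{main}. Indeed, let $H\le H'\le X^{1-\eps}$. Unless $x$ is
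within $2H'$ of $X$ or $2X$, the interval $(x,x+H']$ is covered by members of
$\cI$, and each member meets it for a set of $x$ of measure at most $2H'$. So the
integral in \eqref{A}, with $H'$ in place of $H$, is
$\lesssim H'X\cN(f)+H'^2\log X$. Finally, $\eps$ is arbitrary.

We call $\beta$ \emph{divisor-bounded} if $\beta(m)\lessapprox\tau(m)^{O(1)}$,
where $\tau$ is the divisor function. By Shiu's theorem \cite{Sh}, such a function
satisfies
\begin{equation}\label{shiu}
\sum_{y<m\le y+h}\big(|\beta(m)|+|\beta(m)|^2\big)\lessapprox h
\qquad(0\le y\lesssim X,\ X^c\le h\lesssim X).
\end{equation}
We will quote three further facts. The first consists of the inverse form of
Weyl's inequality and Vinogradov's lemma
\cite[Proposition 4.3 and Lemma 4.5]{GT}.

\begin{lema}\label{weyl}
Let $N\ge X^c$ and let $\phi(n)=\sum_{i\le d}c_in^i$ be a real polynomial.
\begin{enumerate}
\item[(a)] If $|\sum_{n\in J}e(\phi(n))|^*\gtrapprox N$ for an interval $J$ of
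length $O(N)$, then $\|qc_d\|\lessapprox N^{-d}$ for some positive integer
$q\lessapprox1$.
\item[(b)] If $0<\eta\le X^{-c}$ and $\|\phi(n)\|\le\eta$ for $\gtrapprox N$
integers $1\le n\lesssim N$, then there is a positive integer $q\lessapprox1$
with $\|qc_i\|\lessapprox\eta N^{-i}$ for $1\le i\le d$.
\end{enumerate}
\end{lema}

The second is a standard consequence of the Vinogradov--Korobov estimates for
Dirichlet $L$-functions (see \cite[\S9.5]{M}). Let $X^c\le A\le X$, and let
$\alpha$ be $1$, $\log$, $\mu$ or the indicator function of the primes. Then, for
every $C>0$,
\begin{equation}\label{VK}
\Big|\sum_{A<a\le2A}\alpha(a)a^{it}\Big|^*\lesssim_C\frac{A}{(\log X)^C}
\qquad(X^{1/2}\le|t|\le X^{d+1}).
\end{equation}

The third comes from Huxley's zero density theorem, and is recorded in
\cite[\S1.1]{MRSTT}. If $f$ is $\Lambda-\Lambda^\sharp$ or $\mu$ and
$X^{1/6+\eps}\le h\le X$, then $|\sum_{x<n\le x+h}f(n)|^*\le h(\log X)^{-C}$ for
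all $x\in[X,2X]$ outside a set of measure $O_C(X(\log X)^{-C})$. Taking $h=2H$
gives, for every $C>0$,
\begin{equation}\label{huxley}
\sum_{I\in\cI}\Big|\sum_{n\in I}f(n)\Big|^*\lesssim_C\frac{X}{(\log X)^C}.
\end{equation}

\begin{defi}\label{types}
A \emph{type I sum} is a Dirichlet convolution $\psi*\beta$, where $\beta$ is real
and divisor-bounded, $\psi$ is the restriction of $1$ or $\log$ to $(A,2A]$, and
either
$$\text{(i)}\quad X^{0.49}\le A\le2X\qquad\text{or}\qquad
\text{(ii)}\quad H_0\le A\le2X^{1/3}.$$
A \emph{type II sum} is a convolution $\alpha*\beta$, where $\beta$ is
divisor-bounded, $\alpha\lessapprox1$ is supported on $(A,2A]$ with
$X^c\le A\le H_0$, and $\alpha$ satisfies \eqref{VK}.
\end{defi}

Only the values on $[X,2X]$ matter, so in both cases we assume that $\beta$ is
supported on $[1,M]$, with $M=2X/A$.

\begin{defi}
Let $K\ge1$. A real function $\phi$ on the integers of $I\in\cI$ is
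\emph{$K$-tame} if $\phi=\phi_1+\phi_2$, where $e(\phi_1)$ has a period at most $K$
and $|\phi_2(n+1)-\phi_2(n)|\le K/H$. It is \emph{tame} if this holds with
$K\lessapprox1$.
\end{defi}

A sum of boundedly many tame functions is tame. Splitting into residue classes and
summing by parts, we see that a $K$-tame $\phi$ satisfies, for every $g$,
\begin{equation}\label{tame}
\Big|\sum_{n\in I}g(n)e(\phi(n))\Big|^*\lesssim K^2\Big|\sum_{n\in I}g(n)\Big|^*.
\end{equation}

The next two sections prove the following propositions.

\begin{prop}\label{I}
For every $B>0$ and every type I sum $f$, there is a type II sum $f'$ with
$\cN(f-f')\lesssim(\log X)^{-B}$.
\end{prop}

\begin{prop}\label{II}
For every $B>0$ there is a $C>0$, depending also on $d$, $\eps$ and the constants
in Definition \ref{types}, with the following property. Let $f$ be a type II sum,
let $\cI_0\subseteq\cI$, and let $\phi_I$ be polynomials of degree at most $d$ with
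$$\sum_{I\in\cI_0}\Big|\sum_{n\in I}f(n)e(\phi_I(n))\Big|^*\ge\frac{X}{(\log X)^B}.$$
Then $\phi_I$ is $(\log X)^C$-tame on $I$ for some $I\in\cI_0$.
\end{prop}

\section{Threads}\label{threads}

Let $\psi*\beta$ be a type I sum. We put $L=\lfloor X^{\eps/5}\rfloor$ and
$$R=0\ \text{ in case (i)},\qquad
R=\big\lceil(XH_0/A^3)^{1/2}\big\rceil\ \text{ in case (ii)}.$$
In case (ii) we have $R\sim(XH_0/A^3)^{1/2}\le X^{7/30}$. Hence in both cases
\begin{equation}\label{sizes}
A\ge H_0,\qquad RL^2\le H_0,\qquad 2RL\le M.
\end{equation}

\begin{defi}
A \emph{thread} is a triple of integers $s=(a,m,w)$ with $A<a\le2A$, $|m|\le M$
and $0\le w\le R$. Its \emph{position} at $(t,u)$, for integers $1\le t\le L$ and
$0\le u\le RL$, is
\begin{equation}\label{position}
n_s(t,u)=(a+t)(m+u+tw)=am+t(m+aw)+ua+t^2w+tu.
\end{equation}
A \emph{cell} is a maximal set of threads on which the three integers
$$\Big\lfloor\frac{am}{H_0}\Big\rfloor,\qquad
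\Big\lfloor\frac{L(m+aw)}{H_0}\Big\rfloor,\qquad
\Big\lfloor\frac{RLa}{H_0}\Big\rfloor$$
are constant.
\end{defi}

There are $O((R+1)X)$ threads. The next lemma shows that they far outnumber the
cells.

\begin{lema}\label{cells}
Two distinct threads in the same cell have different values of $a$, and their
positions at any $(t,u)$ differ by at most $4H_0$. The number of cells is
$O((R+1)X^{1-2\eps})$.
\end{lema}

\begin{proof}
Fix a cell and a value of $a$. Since $a>H_0$, the first of the three integers
determines $m$, and the second then determines $w$. The claim on positions follows
from \eqref{position} and \eqref{sizes}.

The first integer takes $O(X/H_0)$ values. In case (i) the second takes
$O(1+LM/H_0)$ values and the third vanishes. As $M\le2X^{0.51}$ and
$H_0^2\ge X^{8/15}$, this gives $O(X^{1-2\eps})$ cells.

In case (ii) the third integer takes $O(RLA/H_0)$ values. Once the first and third
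are fixed, $am$ lies in an interval of length $H_0$ and $a$ in one of length
$H_0/(RL)$. Hence $m$ lies in an interval of length
$$\lesssim\frac{H_0}{A}+\frac{XH_0}{A^2R}\lesssim AR,$$
by the choice of $R$. Since also $0\le aw\le2AR$, the second integer is left with
$O(RLA/H_0)$ values. The number of cells is therefore
$$\lesssim\frac{X}{H_0}\Big(\frac{RLA}{H_0}\Big)^2
\lesssim RX\cdot L^2\Big(\frac{XA}{H_0^5}\Big)^{1/2}
\lesssim RX\cdot L^2X^{-5\eps/2}\le RX^{1-2\eps}.\qedhere$$
\end{proof}

We now fix the remaining parameters. Let $\Phi(a,m,w)\in\Z^D$ be the vector of all
monomials in $a,m,w$ of degree at most $2d$. On threads its entries are bounded by
$Y=(4X)^{2d}$. Choose $k=k(d,\eps)$ so that $Y^DX^{-\eps k}\le X^{-\eps}$, and put
$$l=2k,\qquad r=l2^l,\qquad P=\lfloor L^{1/(2r+1)}\rfloor.$$
Let $\cP$ be the set of primes in $(P,(1+\Delta)P]$, where $\Delta=(\log X)^{-C}$
for a constant $C$ to be chosen. The prime number theorem gives
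$|\cP|\gtrapprox P$. We define $\gamma$ by \eqref{gamma}.

\begin{lema}\label{insert}
We have $\cN((\psi\gamma)*\beta)\lesssim X^{-c}$ for some $c=c(d,\eps)>0$.
\end{lema}

\begin{proof}
Dividing by $X^{o(1)}$, we may assume that $|\psi|,|\beta|\le1$ and that $\psi$ has
total variation $O(1)$. It suffices to bound
$$\mathcal S=\sum_{a,m}\psi(a)\gamma(a)\beta(m)G(am),$$
where $G$ vanishes outside the intervals of $\cI$, and equals $1_{Q_I}e(\phi_I)$
on each $I\in\cI$, for a progression $Q_I\subseteq I$ and a polynomial $\phi_I$ of
degree at most $d$.

Given $t,u,w$, replace $(a,m)$ by $(a+t,m+u+tw)$ in $\mathcal S$, and then replace
$\psi(a+t)$ by $\psi(a)$. The second step costs $\lessapprox LM$. By
\eqref{sizes}, the remaining nonzero terms have $|m|\le M$. Averaging over $t,u,w$
gives
\begin{equation}\label{average}
|\mathcal S|\lessapprox LM+\frac1{R+1}\,
\E_{t,u}\Big|\sum_sF_{t,u}(s)G(n_s(t,u))\Big|,
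\end{equation}
where $s$ runs over all threads and
$$F_{t,u}(a,m,w)=\psi(a)\gamma(a+t)\beta(m+u+tw).$$
We have $LM\le X^{3/4}$. By Lemma \ref{cells}, the cells with fewer than $X^\eps$
threads contribute $\lessapprox X^{1-\eps}$ to \eqref{average}.

Let $S$ be a cell with $|S|\ge X^\eps$. For fixed $(t,u)$, the positions of its
threads meet at most two intervals of $\cI$. The Fourier transform of $1_{Q_I}$ has
$L^1$ norm $O(\log X)$. Expanding in linear phases, we obtain
$$\big|\E_{s\in S}F_{t,u}(s)G(n_s(t,u))\big|\lessapprox
\sup_{\deg\phi\le d}\big|\E_{s\in S}F_{t,u}(s)e(\phi(n_s(t,u)))\big|.$$
By \eqref{position}, $\phi(n_s(t,u))$ has the form $\theta\cdot\Phi(s)$. We apply
Lemma \ref{relation} to $S$ and $\Phi$, using the same random tuple for every
$(t,u)$. Together with H\"older's inequality it gives
$$\Big(\E_{t,u}\big|\E_{s\in S}F_{t,u}(s)G(n_s(t,u))\big|\Big)^{l}
\lessapprox\E_{s_1,\dots,s_l}\,\E_{t,u}\prod_{i=1}^lF_{t,u}(s_i).$$
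Write $s_i=(a_i,m_i,w_i)$. With probability $1-O(X^{-\eps})$, some thread occurs
exactly once in the tuple. By Lemma \ref{cells}, its first coordinate then differs
from all the other $a_i$. For such tuples Lemma \ref{neumann} applies, with
$\beta_i(v)=\psi(a_i)\beta(m_i+v)$. The last display is thus
$\lessapprox X^{-\eps}+P^{-1/2^l}$. Multiplying its $l$-th root by $|S|$ and summing
over the cells, we conclude from \eqref{average} that
$\mathcal S\lesssim X^{1-c}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{I}]
Put $\alpha(p)=p1_{\cP}(p)/|\cP|$. The value of $\psi*\beta-(\psi\gamma)*\beta$ at
$n$ is
$$\sum_{pbm=n}\alpha(p)\psi(pb)\beta(m).$$
Let $f'(n)$ be the same sum with $\psi(Pb)$ in place of $\psi(pb)$. Then $f'$ is a
type II sum, since $\alpha$ satisfies \eqref{VK} by partial summation. For
$p\in\cP$ we have
$$\sum_b|\psi(pb)-\psi(Pb)|\lesssim(\Delta A/P+1)\log X.$$
So the replacement changes $\cN$ by $\lessapprox\Delta+P/A$, where the implicit
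exponent does not depend on $C$. We take $C$ large and apply Lemma \ref{insert}.
\end{proof}

\section{Phase relations}\label{phases}

We turn to Proposition \ref{II}. The following is a contagion lemma in the sense
of \cite{W1,MRSTT}. It produces a frequency at a larger scale from many relations
between frequencies at a given scale.

\begin{lema}\label{contagion}
Let $X^c\le A\le X$ and $0<\eta\le X^{-c}$. Suppose that real numbers $\xi_a$
satisfy $\|b^d\xi_a-a^d\xi_b\|\le\eta$ for all $(a,b)$ in a dense set
$\cE\subseteq(A,2A]^2$ of pairs of integers. Then there are a positive integer
$q\lessapprox1$ and a real $\Theta$ such that
$$\|q\xi_b-b^d\Theta\|\lessapprox\eta A^{-d}$$
for $\gtrapprox A$ second coordinates $b$ of $\cE$.
\end{lema}

\begin{proof}
We first note that, if $\cE'\subseteq(A,2A]^2$ is dense and $1\le h_0\le A$, there
is a positive integer $h\approx h_0$ for which
$\{(a,b)\in\cE':(a+h,b)\in\cE'\}$ is dense. Indeed, let $\sigma$ be the density of
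$\cE'$, and cover $(A,2A]$ by blocks of length $\ell=\min(A,C_0h_0/\sigma)$, with
$C_0$ a large absolute constant. By the Cauchy--Schwarz inequality, there are
$\gtrsim\sigma^2A^2\ell$ pairs $(a,b),(a',b)\in\cE'$ with $a,a'$ in the same block.
If $c_0$ is a small absolute constant, at most half of them have
$|a-a'|\le c_0\sigma\ell$. The pigeonhole principle now gives $h$.

Applying this $d$ times and then fixing $a$, we find $h_1,\dots,h_d\approx h_0$ and
a dense set of $b$ such that $(a+\omega\cdot h,b)\in\cE'$ for all
$\omega\in\{0,1\}^d$. If $\cE'\subseteq\cE$, the alternating sum of the
corresponding relations is
$$\|b^d\zeta-D\xi_b\|\le2^d\eta,\qquad D=d!\,h_1\cdots h_d\approx h_0^d,$$
with $\zeta\in\R$ independent of $b$.

Discarding some pairs, we may assume that each second coordinate of $\cE$ occurs
$\gtrapprox A$ times. Then $\cE$ stays dense when $b$ is restricted to any dense set
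of second coordinates. Choose $r=O(1)$ with $A^{d/r}\le X^{c/2}$, and use the above
successively with $h_0=A^{i/r}$. We obtain a dense set $\mathcal B$, integers
$D_i\approx A^{di/r}$ and reals $\zeta_i$ such that
\begin{equation}\label{ladder}
\|b^d\zeta_i-D_i\xi_b\|\le2^d\eta\qquad(b\in\mathcal B,\ 0\le i\le r).
\end{equation}

We show by induction on $i$ that, for some $q\lessapprox1$ and $\Theta$,
$$q\xi_b\equiv b^d\Theta+\rho_b\pmod1,\qquad
\rho_b\lessapprox\eta/D_i\qquad(b\in\mathcal B).$$
For $i=0$ this is \eqref{ladder}. Assume it for some $i<r$, and write $D=D_{i+1}$.
By \eqref{ladder},
$$b^d(q\zeta_{i+1}-D\Theta)\equiv D\rho_b+O(q\eta)\pmod1,$$
and the right side is $\lessapprox X^{-c/2}$. Lemma \ref{weyl}(b) gives
$q'\lessapprox1$ with $q'(q\zeta_{i+1}-D\Theta)\equiv\lambda\pmod1$ and
$\lambda\lessapprox X^{-c/2}A^{-d}$. Hence $b^d\lambda$ is congruent to
$q'D\rho_b+O(qq'\eta)$. Both are $o(1)$, so they are equal as real numbers.
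Dividing by $D$, we find
$$qq'\xi_b\equiv b^d(q'\Theta+\lambda/D)+O(qq'\eta/D)\pmod1.$$
This completes the induction, and the case $i=r$ is the lemma.
\end{proof}

The next lemma does not use \eqref{VK}, and it holds with $d$ replaced by any
smaller positive integer.

\begin{lema}\label{top}
Let $f=\alpha*\beta$ be a type II sum. Suppose that
$|\sum_{n\in I}f(n)e(\phi_I(n))|^*\gtrapprox H$ for all $I$ in a dense set
$\cI_0\subseteq\cI$, where $\deg\phi_I\le d$. Then there is a real
$T\lessapprox(X/H)^{d+1}$ such that, for a dense set of $I\in\cI_0$, the function
$\phi_I(n)-T\log n$ is the sum of a tame function and a polynomial of degree less
than $d$.
\end{lema}

\begin{proof}
Let $E_0\subseteq\R$ be the union of the intervals of $\cI_0$. For $x\in E_0$ write
$\phi_x=\phi_I$, where $x\in I$, and let $\theta(x)$ be the coefficient of $n^d$ in
$\phi_x$. All functions of a real variable below can be taken piecewise constant,
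and all sets to be finite unions of intervals. The letters $a,b$ denote integers
in $(A,2A]$.

We begin by finding relations among the $\theta(x)$. Let $x\in I\in\cI_0$. As
$H/A\gtrsim X^\eps$, the hypothesis and \eqref{shiu} show that
$$\Big|\sum_{am\in I}\beta(m)e(\phi_x(am))\Big|^*\gtrapprox H/A$$
for $\gtrapprox A$ values of $a$. Put $y=x/a$. For a dense set of $y\sim X/A$ we
obtain $\gtrapprox A$ values of $a$ with $ya\in E_0$, and for each of them a
function $v_a$ with $\operatorname{Re}\sum_m\beta(m)v_a(m)\gtrapprox H/A$. Here
$v_a(m)$ is a unimodular constant times $e(\phi_{ya}(am))$, restricted to a
progression in $|m-y|\le H/A$. Summing over $a$ and using the Cauchy--Schwarz
inequality and \eqref{shiu}, we see that
$|\sum_mv_a(m)\overline{v_b(m)}|\gtrapprox H/A$ for $\gtrapprox A^2$ pairs $(a,b)$.
We apply Lemma \ref{weyl}(a), pigeonhole the resulting integer $q\lessapprox1$,
and put $\theta_0=q\theta$. This gives the case $j=0$ of the following statement:
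for a dense set of triples $(y,a,b)$ with $y\sim XA^{j-1}$,
\begin{equation}\label{pair}
ya,\,yb\in E_j,\qquad
\|a^d\theta_j(ya)-b^d\theta_j(yb)\|\lessapprox(HA^{j-1})^{-d}.
\end{equation}

We now pass to larger scales. Assume \eqref{pair} and put $z=yab$. For a dense set
of $z\sim XA^{j+1}$, Lemma \ref{contagion} applies to $\xi_a=\theta_j(z/a)$. After
pigeonholing, we get $q_j\lessapprox1$, a dense set $E_{j+1}$ of such $z$ and a
function $\theta_{j+1}$ on it, such that every $z\in E_{j+1}$ has $\gtrapprox A$
values of $b$ with
\begin{equation}\label{up}
z/b\in E_j,\qquad
\|b^d\theta_{j+1}(z)-q_j\theta_j(z/b)\|\lessapprox(HA^j)^{-d}.
\end{equation}
The corresponding pairs $(y,b)=(z/b,b)$ form a dense set. By the Cauchy--Schwarz
inequality, so do the triples $(y,a,b)$ for which $(y,a)$ and $(y,b)$ are both
such pairs. Subtracting their two relations gives \eqref{pair} for $j+1$.

We stop at the first $j=O(1)$ with $A^j\ge X^{2d}$. Fix $z\in E_j$ and put
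$\Theta=\theta_j(z)$. Following \eqref{up} down to $E_0$ gives $\gtrapprox A^j$
tuples $(b_1,\dots,b_j)$ whose product $k$ satisfies
\begin{equation}\label{down}
z/k\in E_0,\qquad\|k^d\Theta-q^*\theta(z/k)\|\lessapprox H^{-d},
\end{equation}
where $q^*=qq_0\cdots q_{j-1}$. The number of representations of $k$ is at most
$\tau(k)^j$, which has mean square $\lessapprox1$. So $\gtrapprox A^j$ distinct
integers $k\sim A^j$ satisfy \eqref{down}. Those with $z/k$ in a given $I$ lie in
an interval of length $O(N)$, where $N=A^jH/X$. Hence there is a dense set
$\cI_1\subseteq\cI_0$ of intervals, each accounting for $\gtrapprox N$ values of $k$.

On one such interval $\theta(z/k)$ is constant. Lemma \ref{weyl}(b), applied to
$(k_0+n)^d\Theta$ minus that constant multiplied by $q^*$, for a suitable integer
$k_0\sim A^j$, gives $q'\lessapprox1$ and a real $\lambda\equiv q'\Theta\pmod1$
with
$$\lambda\lessapprox(HN)^{-d},\qquad\|dk_0^{d-1}\lambda\|\lessapprox H^{-d}N^{-1}.$$
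The first bound implies $dk_0^{d-1}\lambda\lessapprox X^dA^{-j}=o(1)$. The second
then yields $\lambda\lessapprox A^{-jd}X/H^{d+1}$. Thus $T_0=\lambda z^d$ satisfies
$T_0\lessapprox(X/H)^{d+1}$. By \eqref{down}, each $I\in\cI_1$ contains a point $x$
with
$$\theta(x)=\frac{r_I}{q^*q'}+\frac{T_0}{q^*q'x^d}+\rho_I,\qquad
r_I\in\Z,\quad\rho_I\lessapprox H^{-d}.$$

Take $T=(-1)^{d-1}dT_0/(q^*q')$. The Taylor polynomial of degree $d$ of $T\log n$
at $x$ has leading coefficient $T_0/(q^*q'x^d)$. Its remainder has derivative
$\lesssim|T|H^d/X^{d+1}\lessapprox1/H$ on $I$, and so is tame. The functions
$r_In^d/(q^*q')$ and $\rho_I(n-x)^d$ are also tame, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{II}]
By \eqref{shiu}, the hypothesis of Lemma \ref{top} holds on a dense subset of
$\cI_0$. We apply that lemma, remove the tame function using \eqref{tame}, and
absorb the factor $n^{2\pi iT}$ into $\alpha$ and $\beta$. This lowers the degree
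by one. After $d$ steps we have a real $T\lessapprox(X/H)^{d+1}$ and a dense set of
$I\in\cI_0$ on which $\phi_I(n)-T\log n$ is tame and
$$\Big|\sum_{n\in I}f(n)n^{2\pi iT}\Big|^*\gtrapprox H.$$
It remains to show that $T\lessapprox X/H$, since $T\log n$ is then tame.

By \eqref{shiu}, the progressions giving these large sums have modulus
$\lessapprox1$. We may thus fix $q\lessapprox1$ and $r$ so that
$g(n)=f(n)n^{2\pi iT}1_{n\equiv r\ (q)}$ has a sum of size $\gtrapprox H$ over some
subinterval $J$ of $I$, for a dense set of $I$. Let $\omega$ be a Schwartz function
with $\int\omega=1$ and $\widehat\omega$ supported in $[-1,1]$. Put
$U=(X/H)(\log X)^{C'}$ and
$$G(v)=\sum_ng(n)\,U\omega\big(U(v-\log n)\big).$$
By \eqref{shiu}, the integral of $G$ over $\log J$ differs from
$\sum_{n\in J}g(n)$ by $\lessapprox X/U$, with an exponent independent of $C'$.
Taking $C'$ large and summing over $I$ gives
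$\int_{\log X}^{\log2X}|G|\gtrapprox X$. The Cauchy--Schwarz inequality and
Plancherel's theorem now imply
\begin{equation}\label{large}
\int_{-U}^U\Big|\sum_ng(n)n^{-2\pi i\xi}\Big|^2d\xi\gtrapprox X^2.
\end{equation}

Suppose that $|T|\ge2U$. Splitting $a$ and $m$ into classes modulo $q$, we write
the Dirichlet polynomial in \eqref{large} as a sum of at most $q^2$ products of a
sum over $a$ and a sum over $m$. Since $X^{1/2}\le2\pi|T-\xi|\le X^{d+1}$, each sum
over $a$ is $O(A(\log X)^{-C''})$ for every $C''$, by \eqref{VK}. By the mean value
theorem \cite[Theorem 9.1]{IK}, the integral of the square of each sum over $m$ is
$\lessapprox(U+M)M\lesssim M^2$. As $AM=2X$, this contradicts \eqref{large}. Hence
$|T|<2U$.
\end{proof}

\section{Completing the proof}\label{end}

\begin{lema}\label{decomp}
On $(X,2X]$, each of $\Lambda$, $\mu$ and $\Lambda^\sharp$ is a sum of
$O((\log X)^8)$ sums of types I and II, up to an error $f'$ with
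$\cN(f')\lesssim(\log X)^{-B}$ for every $B$.
\end{lema}

\begin{proof}
Let $\mu_0$ be the restriction of $\mu$ to $[1,(2X)^{1/4}]$. On $[1,2X]$,
Heath-Brown's identity \cite{HB} states that
$$\mu=\sum_{j=1}^4(-1)^{j-1}\binom4j\mu_0^{*j}*1^{*(j-1)},\qquad\Lambda=\mu*\log.$$
We split each variable dyadically. This gives $O((\log X)^8)$ convolutions of at
most eight factors, each being $\mu_0$, $1$ or $\log$ restricted to an interval
$(N_i,2N_i]$, with $X/2^8\le\prod_iN_i\le2X$.

If some $N_i$ lies in $[X^{1/1000},H_0]$, we have a type II sum. Otherwise consider
the factors with $N_i>H_0$. As $H_0>(2X)^{1/4}$, none of them is $\mu_0$ and there
are at most three. If there are three, the smallest has $N_i\le2X^{1/3}$, and we
have a type I sum of kind (ii). If there are fewer, the product of their lengths
is $\gtrsim X^{1-8/1000}$. The largest then exceeds $X^{0.49}$, and we have a type I
sum of kind (i).

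Finally, $\Lambda^\sharp(n)=\frac W{\varphi(W)}\sum_{m\mid(n,W)}\mu(m)$, with
$W/\varphi(W)\lesssim\log X$. The terms with $m\le X^{1/2}$ form $O(\log X)$ type I
sums of kind (i). With $\sigma=(\log X)^{-1/10}$, the others contribute to $\cN$ at
most
$$\lessapprox\sum_{\substack{m\mid W\\ m>X^{1/2}}}\frac1m
\le X^{-\sigma/2}\prod_{p\mid W}(1+p^{\sigma-1})
\lessapprox\exp\big(-\tfrac12(\log X)^{9/10}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
By Lemma \ref{decomp} and Proposition \ref{I}, $f$ is a sum of $O((\log X)^8)$
type II sums and an error $f'$ with $\cN(f')\lesssim(\log X)^{-B}$. Let $C$ be
given by Proposition \ref{II} for these sums, with $B+8$ in place of $B$.

Choose any polynomials $\phi_I$ of degree at most $d$, and let $\cI_0$ be the set of
$I\in\cI$ on which $\phi_I$ is not $(\log X)^C$-tame. Applying Proposition \ref{II}
to each type II sum, we get
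$$\sum_{I\in\cI_0}\Big|\sum_{n\in I}f(n)e(\phi_I(n))\Big|^*
\lesssim\frac X{(\log X)^B}.$$
The same bound holds for the sum over $\cI\setminus\cI_0$, by \eqref{tame} and by
\eqref{huxley} with exponent $B+2C$. This proves Theorem \ref{discrete}, and with
it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Here $H$ is again as in Theorem \ref{main}. By that theorem and Markov's
inequality, outside a set of $x$ of measure $O(X(\log X)^{-B})$ we have
$$\sup_\xi\Big|\sum_{x<n\le x+H}(\Lambda-\Lambda^\sharp)(n)e(\xi n)\Big|
\le\frac H{(\log X)^{B+2}}.$$
Write either count as the integral of a product of three exponential sums, and
replace $\Lambda$ by $\Lambda^\sharp$ in one factor at a time. By the
Cauchy--Schwarz inequality and Parseval's identity, this costs
$O(H^2(\log X)^{-B})$.

For the first equation with $N$ even, both $\mathfrak S(N)$ and the count weighted
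by $\Lambda^\sharp$ vanish. In the other cases, parametrize the $V\lesssim H^2$
solutions by the lattice points of a convex polygon of diameter $O(H)$. For
squarefree $m$, the number of them with $m\mid n_1n_2n_3$ is $\nu(m)V+O(m^2H)$,
where $\nu$ is multiplicative, $\nu(p)<1$ and $\nu(p)\le3/p$. The fundamental lemma
of the sieve \cite[Lemma 6.3]{IK}, at level $H^{1/10}$, shows that the count
weighted by $\Lambda^\sharp$ is
$$V\prod_{p\mid W}\frac{1-\nu(p)}{(1-1/p)^3}+O\big(H^2(\log X)^{-B}\big).$$
These Euler factors are the ones in the statement. They are $1+O(p^{-2})$, so the
product may be extended to all primes within the same error.
\end{proof}

\end{document}
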